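# Generic extensions through finite fibres: short proofs of Ryzhikov's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that a generic extension of a mixing transformation is mixing, that a generic extension has infinite $P$-entropy, and that generic extensions preserve singular spectrum. We give short direct proofs. Each approximates an extension by a cocycle of finite permutations and changes that cocycle on a small set. The mixing proof needs no joinings, Rokhlin towers, cocycle recurrence or Parreau factor. It also shows that a generic extension is disjoint from every system from which its ergodic base is disjoint.

## 1. Introduction

Let $S$ be an automorphism of a nonatomic standard probability space $(X,\mu)$, and let $(Y,\nu)$ be another such space. Write $\bar\mu=\mu\times\nu$. The space $\mathrm{Ext}(S)$ consists of the skew products
$$R(x,y)=(Sx,R_xy),\qquad R_x\in\mathrm{Aut}(Y,\nu).$$
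It is Polish in the Halmos topology, in which $R_n\to R$ means that $F\circ R_n\to F\circ R$ in $L^2(\bar\mu)$ for every $F\in L^2(\bar\mu)$. A property is *generic* if it holds on a dense $G_\delta$ set.

Let $P=(P_j)$ be a sequence of nonempty finite subsets of $\mathbb N$. For finite partitions $\xi$, put
$$h_j(R,\xi)=\frac1{|P_j|}H\Big(\bigvee_{p\in P_j}R^p\xi\Big),\qquad h_P(R)=\sup_\xi\limsup_j h_j(R,\xi).$$

We prove the three principal results of [R1], numbered 7.1, 6.2 and 4.1 there.

**Theorem A.** *If $S$ is mixing, then a generic $R\in\mathrm{Ext}(S)$ is mixing.*

**Theorem B.** *Let $S$ be any automorphism. Suppose that the least distance between distinct elements of $P_j$ tends to infinity. Then a generic $R\in\mathrm{Ext}(S)$ has $h_P(R)=\infty$.*

**Theorem C.** *If $S$ has singular spectrum, then so does a generic $R\in\mathrm{Ext}(S)$.*

### Previous work

The simplest earlier proofs I know are those of [R1]. The proof of Theorem A there combines four ingredients:

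1. Parreau's theorem that a non-mixing ergodic system has a nontrivial factor disjoint from all mixing systems (see [FMZ] for recent proofs).
2. The density of cohomology classes in $\mathrm{Ext}(S)$, which comes from Rokhlin's lemma.
3. A recurrence theorem for generic cocycles, developed further in [R2, §4].
4. The deduction that a generic extension has no nontrivial factor independent of the base.

Theorem B is proved in [R1] for ergodic $S$ and $P_j=\{j,2j,\dots,L(j)j\}$. The proof applies ingredient 2 to the product of $S$ with a Bernoulli shift. It then approximates the conjugating map in two stages to obtain almost independent partitions.

For bases of positive entropy, Theorem A also follows from the isomorphism theorem of Austin, Glasner, Thouvenot and Weiss [AGTW]. Rudolph [Ru] showed that mixing lifts to weakly mixing isometric extensions. His theorem does not apply to generic extensions, which are relatively weakly mixing [GW].

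### What is new

Our proof of Theorem A uses none of the four ingredients. It consists of one random perturbation and one Cauchy–Schwarz estimate.

For Theorem B, one explicit perturbation makes the relevant partitions *exactly* independent. No conjugacy lemma, almost-independence estimate or ergodicity is needed.

For Theorem C we keep Ryzhikov's strategy and only shorten the argument.

The proof of Theorem A also gives the following stronger result, which I have not found in the literature.

**Theorem D.** *Let $S$ be ergodic. A generic $R\in\mathrm{Ext}(S)$ has the following property. For every probability-preserving system $(Z,\kappa,T)$, the only joining of $R$ and $T$ whose projection to $X\times Z$ is $\mu\times\kappa$ is the product joining.*

In Benzoni's terminology [B], a generic extension is *confined*. Known confined extensions include weakly mixing compact extensions and generic flow extensions of weakly mixing systems [B, §3.1].

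## 2. Finite fibres

Take $X=[0,1)$ with Lebesgue measure and $Y=\{0,1\}^{\mathbb N}$ with the fair-coin measure. Let $[y]_m\in D_m=\{0,1\}^m$ denote the first $m$ digits of $y$. The symmetric group $G_m$ of $D_m$ acts on $Y$ by changing $[y]_m$ and fixing the other digits. Thus $G_m\subset G_{m+1}$.

An extension $Q$ has *level $m$* if $Q_x\in G_m$ for all $x$. Define an increasing sequence of pseudometrics by
$$d_m(R,Q)=\bar\mu\{(x,y):[R_xy]_m\ne[Q_xy]_m\}.$$

We use the classical fact that the countable group $G=\bigcup_mG_m$ of dyadic permutations is dense in $\mathrm{Aut}(Y,\nu)$. This is the weak approximation theorem of [H].

**Lemma 1.** *Let $O\subset\mathrm{Ext}(S)$ be open and nonempty. For all large $m$ there are $\varepsilon\in(0,1)$ and an extension $Q$ of level $m$ such that $d_m(R,Q)<\varepsilon$ implies $R\in O$.*

*Proof.* Take $R'\in O$. If $|F|\le1$ and $F$ depends only on $(x,[y]_l)$, then
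$$\|F\circ R-F\circ R'\|_2^2\le4d_l(R,R').$$
As $l$ varies, these functions span a dense subspace of $L^2$. Hence $O$ contains $\{R:d_l(R,R')<2\varepsilon\}$ for some $l$ and some $\varepsilon\in(0,1)$.

Enumerate $G$, and let $g_x$ be its first element satisfying $\nu\{y:[g_xy]_l\ne[R'_xy]_l\}<\varepsilon/2$. For large $m\ge l$ we have $\mu\{x:g_x\notin G_m\}<\varepsilon/2$. Put $Q_x=g_x$ if $g_x\in G_m$, and $Q_x=\mathrm{id}$ otherwise. Then $d_l(Q,R')<\varepsilon$. Since $d_l\le d_m$, the triangle inequality finishes the proof. ∎

## 3. Mixing: proof of Theorem A

Let $V_m$ be the set of measurable functions $F:X\times Y\to[-1,1]$ that depend only on $(x,[y]_m)$ and satisfy $\int F(x,y)\,d\nu(y)=0$ for all $x$. We also regard them as functions on $X\times D_m$. Composition with an extension of level $m$ preserves $V_m$.

Let $\mathcal C\subset\bigcup_mV_m$ be the countable family of functions $1_A(x)w(y)$, where $A$ is a dyadic interval and $w$ is a nonconstant Walsh function. Its closed span is $L^2(\bar\mu)\ominus L^2(\mu)$.

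Call $R$ *good* if, for every $F\in\mathcal C$ and $\delta>0$, there are $m$, $N$ and $F_0,\dots,F_{N-1}\in V_m$ such that
$$\|F\circ R^k-F_k\|_2<\delta\qquad(0\le k<N),\tag{1}$$
$$\frac{4^m}{N^2}\sum_{k,l=0}^{N-1}\langle F_k,F_l\rangle^2<\delta^2.\tag{2}$$

Theorem A follows from the next two lemmas.

**Lemma 2.** *If $S$ is ergodic, then a generic extension is good.*

*Proof.* Fix $F\in\mathcal C$ and a rational $\delta>0$. The set of $R$ admitting such functions $F_k$ is open, because (1) is an open condition and (2) does not involve $R$. By Baire's theorem, it suffices to show that this set meets every nonempty open set $O$.

Take $m,\varepsilon,Q$ from Lemma 1, with $m$ so large that $F\in V_m$. Put
$$B=[0,\varepsilon/2),\qquad b_r=\mu\{x:S^ix\notin B\text{ for all }0\le i<r\}.$$
Ergodicity gives $b_r\to0$, so we can fix $N$ with
$$\frac{4^m}{N^2}\sum_{k,l=0}^{N-1}b_{|k-l|}<\delta^2.\tag{3}$$

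Cut $B$ into $t$ equal intervals. On each interval replace $Q_x$ by a single uniformly random element of $G_m$, chosen independently for different intervals. Every resulting extension $R$ has level $m$ and lies in $O$. Set $F_k=F\circ R^k\in V_m$, so that (1) holds trivially. We show that some outcome satisfies (2).

Fix $0\le r<N$ and put $u(x)=\int F(R^r(x,y))F(x,y)\,d\nu(y)$. Then $|u|\le1$ and
$$\mathbb E\big[\langle F\circ R^r,F\rangle^2\big]=\iint\mathbb E[u(x)u(x')]\,d\mu(x)\,d\mu(x').$$
Since $S$ is ergodic and $\mu$ is nonatomic, for almost every $(x,x')$ the $2r$ points $S^ix,S^ix'$ $(0\le i<r)$ are distinct. Fix such a pair. For all large $t$, no two of these points lie in the same interval.

Suppose that $S^ix\in B$ for some $0\le i<r$, and let $g$ be the random permutation assigned to its interval. Then $g$ does not occur in $u(x')$, and it occurs exactly once in the product $R_{S^{r-1}x}\cdots R_x$. With all the other permutations fixed, this product is therefore uniform on $G_m$. Because $F(S^rx,\cdot)$ has mean zero, averaging $u(x)$ over $g$ gives $0$. Hence $\mathbb E[u(x)u(x')]=0$ for all large $t$.

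The remaining points $x$ form a set of measure $b_r$. By bounded convergence,
$$\limsup_{t\to\infty}\mathbb E\big[\langle F\circ R^r,F\rangle^2\big]\le b_r.$$
Now $\langle F_k,F_l\rangle=\langle F\circ R^{|k-l|},F\rangle$. By (3), for large $t$ the left side of (2) has expectation less than $\delta^2$. So some outcome satisfies (2). ∎

**Lemma 3.** *A good extension of a mixing automorphism is mixing.*

*Proof.* Fix $F\in\mathcal C$ and $\delta>0$, and take $F_k$ satisfying (1) and (2). Put
$$K_n=\frac1N\sum_{k=0}^{N-1}(F_k\circ R^n)F_k,\qquad c_{kl}(x)=2^{-m}\sum_{a\in D_m}F_k(x,a)F_l(x,a).$$
Note that $\int c_{kl}\,d\mu=\langle F_k,F_l\rangle$.

For every $k$ we have $\langle F\circ R^n,F\rangle=\langle F\circ R^{k+n},F\circ R^k\rangle$. Averaging over $k$ and using (1) and Cauchy–Schwarz gives
$$|\langle F\circ R^n,F\rangle|\le2\delta+\|K_n\|_2.$$

Bound $K_n^2$ by summing over all possible values of the two fibre coordinates:
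$$K_n(x,y)^2\le\sum_{a,b\in D_m}\Big(\frac1N\sum_kF_k(S^nx,a)F_k(x,b)\Big)^2=\frac{4^m}{N^2}\sum_{k,l}c_{kl}(S^nx)\,c_{kl}(x).$$
The right side involves only the base. Since $S$ is mixing, its integral tends to the left side of (2) as $n\to\infty$. Thus
$$\limsup_n|\langle F\circ R^n,F\rangle|\le3\delta.$$

As $\delta$ is arbitrary, $\langle F\circ R^n,F\circ R^k\rangle\to0$ for each fixed $k\in\mathbb Z$. The bounded sequence $F\circ R^n$ lies in the closed span of the functions $F\circ R^k$, so it tends weakly to $0$. The same conclusion holds for mean-zero functions of $x$, because $S$ is mixing. These functions and $\mathcal C$ span a dense subspace of the mean-zero functions in $L^2(\bar\mu)$. Hence $R$ is mixing. ∎

*Sources of the ideas.* Lemma 3 is a quantitative version of the finite-fibre case of Rudolph's theorem [Ru], in a form that survives perturbation. The density assertion in Lemma 2 is akin to the theorem of Jones and Parry on weakly mixing group extensions [JP]. Random labelling of a fine partition, checked on pairs of points, is a device used by Abért and Weiss [AW].

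## 4. Entropy: proof of Theorem B

Let $\xi_k$ be the partition of $X\times Y$ according to $[y]_k$. For $k,J\ge1$, the set
$$O_{k,J}=\{R:\ h_j(R,\xi_k)>k\log2-1/J\text{ for some }j>J\}$$
is open. On the intersection of these sets, $\limsup_jh_j(R,\xi_k)=k\log2$ for every $k$, so $h_P(R)=\infty$. As in [R1], it remains to show that $O_{k,J}$ meets every nonempty open set $O$, and a Bernoulli shift will supply the entropy.

Take $m\ge k$, $\varepsilon$ and $Q$ from Lemma 1, and choose $L=2^s>1/\varepsilon$. Regroup the digits of $y$ as follows:

- the first $m$ digits form a block $a_0$;
- the next $s$ digits form a clock $t\in\mathbb Z/L\mathbb Z$;
- the remaining digits form blocks $a_i\in D_m$, indexed by $i\in\mathbb Z\setminus\{0\}$.

This identifies $Y$ with $D_m^{\mathbb Z}\times\mathbb Z/L\mathbb Z$, with all coordinates independent and uniform. Each $Q_x$ acts on $a_0$ alone. Let $(\sigma a)_i=a_{i+1}$, and define automorphisms of $Y$ by
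$$R_x(a,t)=\begin{cases}(Q_xa,\ t+1),&t\ne0,\\(\sigma a,\ t+1),&t=0.\end{cases}$$
Then $d_m(R,Q)\le1/L<\varepsilon$, so $R\in O$.

Fix the initial values of $x$ and $t$. Let $v(n)$ be the number of shifts made in the first $n\ge0$ steps. A block in a positive position is not altered until it reaches position $0$. So the block in position $0$ at time $n$ is $\pi_n(a_{v(n)})$, where the permutation $\pi_n$ depends only on $x,t,n$.

If $n'-n\ge L$, then $v(n')>v(n)$. The blocks observed in position $0$ at any $L$-separated set of nonnegative times are therefore independent and uniform. This holds for each $(x,t)$, so it also holds under $\bar\mu$.

For large $j$, the times $\max P_j-p$, $p\in P_j$, are $L$-separated. By invariance of $\bar\mu$, the partitions $R^p\xi_k$, $p\in P_j$, are then independent. Thus $h_j(R,\xi_k)=k\log2$ for all large $j$, and $R\in O_{k,J}$. ∎

As observed in [R1], this recovers the theorem of [AGTW] that a system of zero entropy is not isomorphic to its generic extension. Let $\eta_j$ be the $j$th dyadic partition of $X$. Since $h(S^j)=0$, we can choose $L(j)\ge j$ so that $h_j(S,\eta_j)<1/j$ for $P_j=\{j,2j,\dots,L(j)j\}$. For every finite partition $\eta$,
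$$h_j(S,\eta)\le1/j+H(\eta\mid\eta_j)\to0.$$
Hence $h_P(S)=0$, while generically $h_P(R)=\infty$.

## 5. Singular spectrum: proof of Theorem C

By regularity, a finite measure $\rho$ on the circle is singular if and only if
$$\inf_\varphi\Big(\int\varphi\,d\mathrm{Leb}+\int(1-\varphi)\,d\rho\Big)=0,$$
where $\varphi$ ranges over continuous functions with values in $[0,1]$.

Let $\rho$ be the spectral measure of a fixed function $F$ under $R$. Its Fourier coefficients are continuous in $R$. By trigonometric approximation, so is the expression in parentheses. Singularity of $\rho$ is therefore a $G_\delta$ condition. Letting $F$ run through an orthonormal basis shows that the extensions with singular spectrum form a $G_\delta$ set. This argument is standard; compare [Si].

For density, take $O,m,\varepsilon,Q$ as in Lemma 1. Over the periodic points of $S$, put $R=Q$. All its orbits there are finite, so this part has pure point spectrum.

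In the aperiodic part, choose a set $B$ with $\mu(B)<\varepsilon$ that meets almost every orbit. If $S$ is ergodic, any small set of positive measure will do. In general, take the base together with the remainder of a tall Rokhlin tower. Write $x=S^ib$, where $b\in B$ and $i\ge0$ is minimal, and put
$$J_x=Q_{S^{i-1}b}\cdots Q_b,\qquad R_x=J_{Sx}J_x^{-1},$$
with $J_x=\mathrm{id}$ when $i=0$. Then $R_x=Q_x$ unless $Sx\in B$, so $R\in O$. Over the aperiodic part, the map $(x,y)\mapsto(x,J_xy)$ conjugates $S\times\mathrm{id}$ to $R$. Since $S\times\mathrm{id}$ has singular spectrum, so does $R$. ∎

## 6. Proof of Theorem D, and consequences

By Lemma 2, it suffices to consider a good extension $R$. Let $\lambda$ be a joining as in the statement. Fix $F\in\mathcal C$, $\delta>0$ and a measurable $g:Z\to[-1,1]$. Take $F_k$ and $c_{kl}$ as in the proof of Lemma 3, and put
$$g_k=g\circ T^k,\qquad K=\frac1N\sum_kF_k\otimes g_k.$$
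Invariance of $\lambda$ and (1) give
$$\Big|\int F\otimes g\,d\lambda\Big|\le\delta+\|K\|_{L^2(\lambda)}.$$
Summing over the possible values of $[y]_m$, as before, gives
$$K(x,y,z)^2\le\frac{2^m}{N^2}\sum_{k,l}c_{kl}(x)g_k(z)g_l(z).$$
The variables $x$ and $z$ are independent under $\lambda$. By Cauchy–Schwarz and (2),
$$\int K^2\,d\lambda\le\frac{2^m}{N^2}\sum_{k,l}|\langle F_k,F_l\rangle|<\delta.$$
Letting $\delta\to0$ shows that $\int F\otimes g\,d\lambda=0$ for $F\in\mathcal C$, and hence for every $F\perp L^2(\mu)$. For $F\in L^2(\mu)$, the integral factorizes by hypothesis. Thus $\lambda=\bar\mu\times\kappa$. ∎

The following deductions are standard for confined extensions [B, §3].

**Corollary.** *Let $S$ be ergodic. A generic $R\in\mathrm{Ext}(S)$ has all of the following properties.*

1. *It is disjoint from every system from which $S$ is disjoint.*
2. *It has no nontrivial factor independent of the base.*
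3. *It is mixing of order $k$ whenever $S$ is.*

*Proof.* Part 1 is immediate. For part 2, apply Theorem D to the graph joining of $R$ with the factor. The factor is then independent of itself, hence trivial.

For part 3, let $w$ have law $\bar\mu$. Let $\lambda$ be a limit, in the compact space of self-joinings, of the laws of $(R^{n_0}w,\dots,R^{n_k}w)$ as all gaps between the $n_i$ tend to infinity. Write its coordinates as $w_i=(x_i,y_i)$. By hypothesis, $x_0,\dots,x_k$ are independent.

Suppose that $w_0,\dots,w_{i-1},x_i,\dots,x_k$ are independent. Apply Theorem D to $w_i$, taking for $Z$ the system formed by the members of this list other than $x_i$. It shows that the list stays independent when $x_i$ is replaced by $w_i$. After $k+1$ steps, $\lambda$ is the product measure. ∎

Part 2 extends [R1, Theorem 7.2] from weakly mixing to ergodic bases. Part 1 contains the stability of mild mixing [R1, Theorem 7.4], since mild mixing is equivalent to disjointness from all rigid systems (see [FMZ]).

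Part 3 answers a question asked in [R1] and [R2, §5]. The recent preprint [O] announces that mixing implies mixing of all orders. Combined with Theorem A, that result would also give part 3. The proof above does not use it.
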